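\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bs}{\mathbf{S}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF STRONG INVARIANCE\\[4pt]
FOR LOCAL TIMES ON A SPIDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}\newline
Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz coupled a random walk and a
Brownian motion on a spider so that the paths, and the local times at all
sites, differ by $O(n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4})$ almost surely.
We give a short proof of their theorem by subtracting two Tanaka formulas and
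applying the exponential martingale inequality. The same method improves their
rate for occupation times.

\section{Introduction}

Glue $N$ copies of $[0,\infty)$ together at their endpoints. The resulting
space is the spider ${\bf SP}(N)$. We write $v(x,j)$ for the point $x$ of the
$j$-th copy, $\bo$ for the common endpoint, and $L_j=\{v(x,j):x>0\}$ for the
$j$-th leg. The distance $|v(x,i)-v(y,j)|$ is $|x-y|$ if $i=j$, and $x+y$
otherwise. The points $v(r,j)$ with integer $r\geq0$ will be called sites.

Fix probabilities $p_1,\ldots,p_N$ with sum 1. The random walk on the spider
(RWS) is the Markov chain $\{\bs_n,\,n\geq0\}$ on the sites that starts at
$\bo$, moves from $\bo$ to $v(1,j)$ with probability $p_j$, and moves from any
other site to each of its two neighbours with probability $1/2$.

For the continuous counterpart, which goes back to Walsh \cite{WAL}, take a
standard Brownian motion $B(\cdot)$ and list its excursion intervals away from
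zero as $J_1,J_2,\ldots$, by a rule depending on $B$ only. Give them i.i.d.
labels $\kappa_1,\kappa_2,\ldots$, independent of $B$, with
$\bp(\kappa_m=j)=p_j$. Brownian motion on the spider (BMS) is the process
\begin{equation}
\bb(t)=v(|B(t)|,\kappa_m)\quad\text{if }t\in J_m,\qquad
\bb(t)=\bo\quad\text{if }B(t)=0.
\label{bms}
\end{equation}

Cs\'aki et al. \cite{CCFR16} showed that the two processes can be constructed
so that $|\bs_n-\bb(n)|=O(\delta_n)$ a.s., where
$$
\delta_n:=n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}.
$$
In \cite{CCFR19}, Theorems 2.1 and 2.4, they proved that the local times can be
approximated simultaneously, at the same rate and uniformly over the sites.
Their proof adapts that of Cs\"org\H{o} and Horv\'ath \cite{CsHo} for the line.
It cuts the local time at each site into i.i.d. exponential pieces, and bounds
the largest piece and the partial sums. It then passes from the Skorokhod
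stopping times to deterministic times by the theorem of \cite{CCFR83} on the
increments of local time. The estimate for the paths is taken from
\cite{CCFR16}.

In Section 2 we prove this joint invariance principle, with the same coupling,
without any of these steps. We subtract Tanaka's formula for the walk at step
$n$ from the one for Brownian motion at time $n$. The discretization of space
and the difference of the two clocks then enter a single stochastic integral,
whose quadratic variation is bounded by inspection. One inequality handles the
paths and the local times on all legs, and only textbook facts about Brownian
motion on the line are quoted. Section 3 deals with occupation times. The
second order limit theorems of \cite{CCFR19} are not considered here.

\section{Local times}

With $I\{\cdot\}$ denoting an indicator, the local times of the RWS and the BMS
at a site $v$ are
$$
\bxi(v,n):=\sum_{k=1}^n I\{\bs_k=v\},\qquad
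\bet(v,t):=\lim_{\varepsilon\to0}\frac1{2\varepsilon}
\int_0^t I\{|\bb(s)-v|<\varepsilon\}\,ds .
$$

On the line, strong invariance for local times is due to R\'ev\'esz \cite{R81},
with rate $n^{1/4+\varepsilon}$. The rate $\delta_n$ was found in \cite{CsHo},
and shown there to be best possible for the Skorokhod embedding. Bass and
Khoshnevisan \cite{BK} treat more general walks, and Szabados and Sz\'ekely
\cite{SS} obtain the rate $n^{1/4}(\log n)^{3/4}$ by elementary means. The idea
of using a discrete Tanaka formula for strong invariance appears already in
Cs\"org\H{o} and R\'ev\'esz \cite{CsR}.

\subsection{Brownian motion on the line}

We use the following standard facts (cf. Revuz and Yor \cite{RY}, Chapters IV
and VI). The occupation measure of $B$ up to time $t$ has a density
$\eta(x,t)$, jointly continuous in $(x,t)$. For each $x$ it satisfies Tanaka's
formula
\begin{equation}
|B(t)-x|=|x|+\int_0^t\sgn(B(s)-x)\,dB(s)+\eta(x,t),\quad t\geq0,
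\label{tanaka}
\end{equation}
where we take $\sgn 0=0$. If $G$ is bounded and progressively measurable in a
filtration for which $B$ is a Brownian motion, and $M(t)=\int_0^tG\,dB$, then
for $a,b>0$
\begin{equation}
\bp\left(\sup_{t\geq0}|M(t)|>a,\ \int_0^\infty G^2(s)\,ds\leq b\right)
\leq 2e^{-a^2/(2b)}.
\label{exp}
\end{equation}
This is the maximal inequality for the supermartingales
$\exp(\pm\lambda M(t)-\frac12\lambda^2\int_0^tG^2ds)$, with $\lambda=a/b$.

The Skorokhod stopping times are
$$
\tau_0=0,\qquad \tau_{k+1}=\inf\{t>\tau_k:\,|B(t)-B(\tau_k)|=1\}.
$$
The sequence $S(k):=B(\tau_k)$ is a simple symmetric random walk, and the
differences $\tau_{k+1}-\tau_k$ are i.i.d. with mean 1 and finite variance. Put
$$
\bar\eta(t):=\sup_x\eta(x,t),\qquad h_n:=(n\log\log n)^{1/2}.
$$

\begin{lemma}
There is a constant $C$ such that, almost surely,
$|\tau_n-n|+\bar\eta(n)\leq Ch_n$ for all large $n$.
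\end{lemma}

\noindent{\bf Proof.} For $\tau_n-n$ this is the law of the iterated logarithm
(LIL) for partial sums. For $\bar\eta(n)$ it is a weak form of the LIL of
Kesten \cite{Ke}. We derive it from subadditivity and scaling, in the manner of
Bass \cite{Ba} and Davis \cite{Da}. Let
$$
\sigma_0=0,\qquad
\sigma_{k+1}=\inf\{t>\sigma_k:\,\sup_x(\eta(x,t)-\eta(x,\sigma_k))\geq1\}.
$$
The supremum is continuous and unbounded in $t$. Hence the differences
$\sigma_{k+1}-\sigma_k$ are positive and finite, and
$\bar\eta(\sigma_k)\leq k$. By the strong Markov property these differences are
i.i.d. Choose $c>0$ with ${\bf E}e^{-c\sigma_1}\leq e^{-2}$. The law of
$t^{-1/2}\bar\eta(t)$ does not depend on $t$, so
$$
\bp\big(\bar\eta(t)>(ckt)^{1/2}\big)=\bp(\bar\eta(k/c)>k)
\leq\bp(c\sigma_k\leq k)\leq e^k\,{\bf E}e^{-c\sigma_k}\leq e^{-k}.
$$
Take $t=2^m$ and $k=\lceil2\log m\rceil$. The Borel--Cantelli lemma and the
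monotonicity of $\bar\eta$ give the claim. \quad$\Box$

\subsection{Local time on spider}

We can now prove the theorem of Cs\'aki et al. \cite{CCFR19}.

\begin{thm}
Let $\bb(\cdot)$ be the {\rm BMS} in {\rm(\ref{bms})}. Then
$\bs_n:=\bb(\tau_n)$, $n\geq0$, is an {\rm RWS} with the same probabilities
$p_1,\ldots,p_N$ and, as $n\to\infty$,
\begin{equation}
|\bs_n-\bb(n)|=O(\delta_n)\quad a.s.
\label{main1}
\end{equation}
and
\begin{equation}
\max_{1\leq k\leq n}\,\sup_v|\bxi(v,k)-\bet(v,k)|=O(\delta_n)\quad a.s.,
\label{main2}
\end{equation}
where $v$ runs over all sites, including $\bo$.
\end{thm}

\noindent{\bf Proof.} Let $0=\rho_0<\rho_1<\cdots$ be those times $\tau_k$ for
which $S(k)=0$. On $[\rho_{m-1},\rho_m]$ the process $|B|$ runs until it hits 1
and then until its next zero. This interval therefore contains exactly one
excursion of height at least 1; call its label $\gamma_m$. These excursions are
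selected by $B$ alone, so the $\gamma_m$ are i.i.d. with law $(p_j)$ and
independent of $B$. The sequence $\bs_n$ is $|S(n)|$ with its $m$-th excursion
placed on leg $\gamma_m$, and thus it is an RWS. We add all the $\gamma_m$ to
the filtration of $B$ at time zero. By independence, $B$ remains a Brownian
motion.

\medskip
\noindent{\it The two Tanaka formulas.} For a site $v=v(r,j)$ with $r\geq1$,
put
$$
K_v(s):=I\{\gamma_m=j\},\qquad \rho_{m-1}\leq s<\rho_m .
$$
For $v=\bo$ put $r=0$ and $K_v\equiv1/2$. Then
\begin{align}
I\{\bs_k=v\}&=K_v(\tau_k)\big(I\{S(k)=r\}+I\{S(k)=-r\}\big),\label{visit}\\
\bet(v,t)&=\int_0^tK_v(s)\,d_s\big(\eta(r,s)+\eta(-r,s)\big).\label{loc}
\end{align}
Both identities follow from the definitions. For (\ref{loc}) with $r=1$, note
that only finitely many excursions starting before $t$ exceed $1/2$, so for
small $\varepsilon$ none of them has its height in $(1-\varepsilon,1)$. Define
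$$
F_v(t):=2K_v(t)(|B(t)|-r)^+,\qquad
H_v(t):=K_v(t)\big(\sgn(B(t)-r)+\sgn(B(t)+r)\big).
$$

Add the formulas (\ref{tanaka}) for $x=r$ and $x=-r$, using
$|y-r|+|y+r|-2r=2(|y|-r)^+$. Take the increment of the result over
$[\rho_{m-1}\wedge t,\rho_m\wedge t]$, multiply it by $K_v(\rho_{m-1})$, and sum
over $m$. As $(|B|-r)^+$ vanishes at every $\rho_m$, we get from (\ref{loc})
\begin{equation}
F_v(t)=\int_0^tH_v(s)\,dB(s)+\bet(v,t).
\label{cont}
\end{equation}
(This is an elementary case of the balayage formula, cf. \cite{RY}, Section
VI.4.) For integer $x$, since $S$ has steps $\pm1$, we also have
$$
|S(k+1)-x|-|S(k)-x|=\sgn(S(k)-x)\,(S(k+1)-S(k))+I\{S(k)=x\}.
$$
Again add the cases $x=r$ and $x=-r$, and multiply by $K_v(\tau_k)$. The left
side becomes $F_v(\tau_{k+1})-F_v(\tau_k)$, because
$K_v(\tau_{k+1})=K_v(\tau_k)$ unless $S(k+1)=0$. Write $\hat s:=\tau_k$ for
$\tau_k\leq s<\tau_{k+1}$. Summing over $k<n$ and using (\ref{visit}), we obtain
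\begin{equation}
F_v(\tau_n)=\int_0^{\tau_n}H_v(\hat s)\,dB(s)+\sum_{k=0}^{n-1}I\{\bs_k=v\}.
\label{disc}
\end{equation}

\medskip
\noindent{\it Their difference.} Let $M_{v,n}(t)=\int_0^tG_{v,n}\,dB$ and
$M_n(t)=\int_0^tG_n\,dB$, where
\begin{align*}
G_{v,n}(s)&:=H_v(s)I\{s<n\}-H_v(\hat s)I\{s<\tau_n\},\\
G_n(s)&:=I\{s<n\}-I\{s<\tau_n\}.
\end{align*}
The value $F_v(t)$ is a 2-Lipschitz function of $\bb(t)$: when $\bb(t)=v(x,i)$,
it equals $2(x-r)^+I\{i=j\}$ if $r\geq1$, and $x$ if $r=0$. The sum in
(\ref{disc}) is within 1 of $\bxi(v,n)$. Subtracting (\ref{disc}) from
(\ref{cont}) with $t=n$ therefore gives
\begin{equation}
|\bxi(v,n)-\bet(v,n)|\leq1+2|\bs_n-\bb(n)|+\sup_t|M_{v,n}(t)|.
\label{err1}
\end{equation}
Moreover,
\begin{equation}
|\bs_n-\bb(n)|\leq3\sup_t|M_n(t)|.
\label{err2}
\end{equation}
Indeed, $D:=\sup_t|M_n(t)|$ is the maximum of $|B(t)-B(n\wedge\tau_n)|$ for $t$
between $n$ and $\tau_n$. If $B$ has no zero there, then $\bs_n$ and $\bb(n)$
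lie on one leg, at distance at most $D$. Otherwise one of them is within $D$ of
$\bo$ and the other is within $2D$.

\medskip
\noindent{\it The quadratic variations.} On $[\tau_k,\tau_{k+1})$ the path of
$B$ meets no integer except $S(k)$. So, for integer $x$,
$$
|\sgn(B(s)-x)-\sgn(B(\hat s)-x)|\leq I\{B(\hat s)=x\}.
$$
Since $K_v(s)=K_v(\hat s)$, it follows from (\ref{visit}) that
$$
|H_v(s)-H_v(\hat s)|\leq I\{\bb(\hat s)=v\}\leq I\{r-1<|B(s)|<r+1\}.
$$
The last condition confines $B(s)$ to a set of length at most 4. We use this
bound for $s<n\wedge\tau_n$, and $|H_v|\leq2$ between $n$ and $\tau_n$. Thus,
for every site $v$,
\begin{equation}
\int_0^\infty G_{v,n}^2(s)\,ds\leq4\bar\eta(n)+4|\tau_n-n|,\qquad
\int_0^\infty G_n^2(s)\,ds=|\tau_n-n|.
\label{qv}
\end{equation}

Now apply (\ref{exp}) with $b_n=4Ch_n$ and $a_n=(6b_n\log n)^{1/2}$ to $M_n$
and to the $Nn+1$ integrals $M_{v,n}$ with $r\leq n$. The probabilities add up
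to at most $2(Nn+2)n^{-3}$, which is summable. By Lemma 2.1, almost surely all
the quantities in (\ref{qv}) are at most $b_n$ for large $n$. Hence the
Borel--Cantelli lemma, (\ref{err1}) and (\ref{err2}) show that, almost surely
for large $n$,
$$
|\bs_n-\bb(n)|\leq3a_n,\qquad
|\bxi(v,n)-\bet(v,n)|\leq1+7a_n\quad\text{for all $v$ with }r\leq n.
$$
At the sites with $r>n$ both local times vanish for large $n$, as
$B(t)/t\to0$. Since $a_n$ is a constant multiple of $\delta_n$, we have
(\ref{main1}). We also have (\ref{main2}), because $a_n$ increases to infinity,
and each of the finitely many exceptional $k$ contributes at most
$k+2\bar\eta(k)$. \quad$\Box$

\medskip
For $N=2$, identify $v(x,1)$ with $x$ and $v(x,2)$ with $-x$. The RWS and the
BMS become the skew random walk $\bs^*$ and the skew Brownian motion $\bb^*$
with parameter $p=p_1$. Denoting their local times by $\bxi^*$ and $\bet^*$, we
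recover Theorem 2.1 of \cite{CCFR19}. The case $p=1/2$ is the upper bound of
\cite{CsHo}.

\begin{corollary}
With $\bs_n^*=\bb^*(\tau_n)$ we have, as $n\to\infty$,
$$
|\bs_n^*-\bb^*(n)|+\max_{1\leq k\leq n}\,\sup_{x\in\mathbb Z}
|\bxi^*(x,k)-\bet^*(x,k)|=O(\delta_n)\quad a.s.
$$
\end{corollary}

\section{Occupation times}

The amounts of time that the two processes spend on leg $j$ are
$$
T(j,n):=\sum_{k=1}^nI\{\bs_k\in L_j\},\qquad
Z(j,t):=\int_0^tI\{\bb(s)\in L_j\}\,ds.
$$
Theorem 3.1 of \cite{CCFR19} bounds their difference by
$O(n^{3/4+\varepsilon})$, by summing the errors of the local times along the
leg. Writing the main part of the difference as a stochastic integral gives a
better rate.

\begin{thm}
For the processes of Theorem {\rm2.1} we have, as $n\to\infty$,
$$
\max_{1\leq j\leq N}|T(j,n)-Z(j,n)|=O\big((n\log\log n)^{1/2}\big)\quad a.s.
$$
\end{thm}

\noindent{\bf Proof.} Fix $j$ and let $K=K_{v(1,j)}$. Whenever $|B(s)|\geq1$ we
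have $K(s)=I\{\bb(s)\in L_j\}$. Consequently,
\begin{align*}
\Big|T(j,n)-\sum_{k=0}^{n-1}K(\tau_k)\Big|&\leq\bxi(\bo,n)+1,\\
\Big|Z(j,n)-\int_0^{\tau_n}K(s)\,ds\Big|&\leq2\bar\eta(n)+|\tau_n-n|.
\end{align*}
Both bounds are $O(h_n)$ a.s., by Lemma 2.1 and Theorem 2.1. It\^o's formula
gives
$$
1=(B(\tau_{k+1})-B(\tau_k))^2
=\tau_{k+1}-\tau_k+2\int_{\tau_k}^{\tau_{k+1}}(B(s)-B(\hat s))\,dB(s).
$$
Multiplying by $K(\tau_k)$ and summing, we get
$$
\sum_{k=0}^{n-1}K(\tau_k)-\int_0^{\tau_n}K(s)\,ds=M(\tau_n),\qquad
M(t):=2\int_0^tK(s)(B(s)-B(\hat s))\,dB(s).
$$
The integrand of $M$ is bounded by 2. Apply (\ref{exp}) to $M$ stopped at time
$2^m$, with $b=2^{m+2}$ and $a=(4b\log m)^{1/2}$. The resulting bound $2m^{-2}$
is summable, so $M(t)=O((t\log\log t)^{1/2})$ a.s. Since $\tau_n/n\to1$ a.s.,
we conclude that $M(\tau_n)=O(h_n)$ a.s. \quad$\Box$

\end{document}
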